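\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbf{R}}
\def\bC{\mathbf{\overline{C}}}
\def\qed{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Spherical rectangles as chains\\ of hemispheres and lunes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eremenko and Gabrielov on
spherical quadrilaterals with all angles odd multiples of $\pi/2$:
the criterion of existence, the number of one-parameter families with
given angles, and the behavior of the conformal modulus in each family.
We cut the quadrilateral along the preimage of one great circle.
All resulting pieces have perimeter $2\pi$, and this forces the
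quadrilateral to be a chain of hemispheres and lunes.
\end{abstract}

\section{Introduction}

A (marked) {\em spherical rectangle} is a closed disk $Q$ with a metric of
curvature $1$, whose boundary consists of four geodesic {\em sides}
$L_j=[a_{j-1},a_j]$, $1\le j\le 4$. The {\em corners}
$a_0,a_1,a_2,a_3,a_4=a_0$ follow the positive orientation of $\partial Q$,
and $a_j$ is a conic point with interior angle $A_j+1/2$, where $A_j\ge0$
is an integer. Here and below {\em both angles and lengths are divided by
$\pi$}, so a right angle is $1/2$ and a great circle has length $2$.
Rectangles are {\em congruent} if they are related by an isometry which
preserves the labels of the corners.

The {\em developing map} $f:Q\to\bC$ to the unit sphere is continuous, and
is an orientation-preserving local isometry away from the corners. It is
unique up to a rotation. The {\em modulus} of $Q$ is the number $K>0$ for
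which a conformal map of $Q$ onto a flat rectangle sends
$(a_0,a_1,a_2,a_3)$ to $(0,1,1+iK,iK)$.

We will see that exactly one pair of opposite sides is mapped into a single
great circle $C$, and that $f^{-1}(C)$ contains interior arcs joining two
opposite corners. The shortest of them has length $1-\theta$ with
$\theta\in(0,1)$. This defines the parameter $\theta$ of $Q$.

Spherical rectangles correspond to real Heun equations with half-integer
exponent differences and unitarizable monodromy. They were classified by
Eremenko and Gabrielov \cite{EG}. To state their result, put
$$\delta=(A_1+A_3-A_0-A_2)/2.$$

\begin{thm}\label{theorem1}
Spherical rectangles with the angles $A_j+1/2$ exist if and only if
\begin{equation}\label{exist}
\min\{A_1,A_3,\delta\}\ge1\qquad\mbox{or}\qquad
\min\{A_0,A_2,-\delta\}\ge1.
\end{equation}
\end{thm}

Following \cite{EG}, call $(A_0,\dots,A_3)$ {\em special} when $\delta$ is
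an odd integer with $0<\delta\le\min\{A_1,A_3\}$ or
$0<-\delta\le\min\{A_0,A_2\}$, and set
$$M_1=\left\lfloor\frac{1+\min\{A_1,A_3,\delta\}}2\right\rfloor,\qquad
M_2=\left\lfloor\frac{1+\min\{A_0,A_2,-\delta\}}2\right\rfloor,$$
$$N=\min\left\{A_0+\frac{1+\delta}2,\;A_1+\frac{1-\delta}2,\;
A_2+\frac{1+\delta}2,\;A_3+\frac{1-\delta}2\right\}.$$

\begin{thm}\label{theorem2}
Assume (\ref{exist}). Let $n=N$ for a special quadruple; otherwise let
$n=M_1$ if $\delta>0$, and $n=M_2$ if $\delta<0$. The congruence classes
of spherical rectangles with the angles $A_j+1/2$ form $2n$ disjoint
families, each parameterized bijectively by $\theta\in(0,1)$.

In every family, $K$ is a continuous function of $\theta$ with a finite
positive limit as $\theta\to1$. As $\theta\to0$, we have $K\to0$ in $n$ of
the families and $K\to\infty$ in the other $n$. Thus the former contain
arbitrarily small but not arbitrarily large moduli, and the reverse holds
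for the latter.
\end{thm}

These are Theorems 1.3 and 1.5 of \cite{EG}, combined with Theorem 4.2 of
that paper. The original proof works with the preimage of three circles.
It finds a diagonal by induction over polygons with any number of corners,
and then applies the classification of spherical triangles from
\cite{EGT2}. The resulting nets are counted by means of six operations and
a list of twelve terminal cases. The simplest angles were treated earlier
in \cite{EG2}. Later Chen and Lin \cite{CL} proved a stronger form of the
necessity of (\ref{exist}) by the spectral theory of finite-gap potentials;
for sufficiency they refer to \cite{EG}.

We use only the graph $f^{-1}(C)$, called the $C$-net in \cite{EG}. Cutting
along the preimage of an equator is a known method for metrics with dihedral
monodromy; see Song, Cheng, Li and Xu \cite{SCLX} and Gendron and Tahar
\cite{GT}, and compare Dahmen's count of Lam\'e equations \cite{D}. The point
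of the present proof is that each face of this graph has perimeter $2$,
while each edge which does not cross $Q$ has integer length. This leaves so
little room that the structure of $Q$ can be read off directly, without
the induction and without the classification of triangles (Sections
\ref{faces} and \ref{chains}). We arrive at the same integer parameters as
\cite{EG}, and count them by solving the equations for the angles (Section
\ref{counting}). The statements on the modulus follow from two explicit
inequalities (Section \ref{limits}). No result of the papers mentioned
above is used in the proofs.

\section{Partition of a rectangle by one circle}\label{faces}

We begin with a fact from \cite[Theorem 2]{EG2}.

\begin{lemma}\label{onecircle}
Some pair of opposite sides of $Q$ is mapped into one great circle.
\end{lemma}

{\em Proof.} Let $C_j$ be the great circle containing $f(L_j)$, and
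$v_j\in\R^3$ a unit normal to its plane. Adjacent sides go to perpendicular
circles, so the spans of $\{v_1,v_3\}$ and $\{v_2,v_4\}$ are orthogonal.
In $\R^3$ they cannot both have dimension $2$. \qed

We say that $Q$ is of the {\em first type} if $C_2=C_4$, and of the
{\em second type} if $C_1=C_3$. Reversing the orientation and exchanging the
labels $a_1$ and $a_3$ interchanges the types.
\medskip

\noindent{\bf Assumption.} {\em Until the proof of Theorems \ref{theorem1}
and \ref{theorem2}, the rectangle $Q$ is of the first type, and $C=C_2=C_4$.}
\medskip

Let $\Gamma=f^{-1}(C)$. This set contains $L_2$ and $L_4$, and consists of
finitely many geodesics which do not meet in the interior of $Q$. The points
of $\Gamma$ on $L_1\cup L_3$ are called {\em vertices}. They include the
corners, and they divide $L_1$ and $L_3$ into segments of length $1$.
The vertices divide $\Gamma\cup\partial Q$ into {\em edges}, and
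$\Gamma\cup\partial Q$ divides $Q$ into {\em faces}.

\begin{lemma}\label{face}
The closure of a face is mapped by $f$ homeomorphically either onto a
hemisphere bounded by $C$, or onto a half of such a hemisphere cut off by
$C_1$ or $C_3$. The face has no edge on $L_1\cup L_3$ in the first case, and
one such edge in the second. In both cases its perimeter is $2$.
\end{lemma}

{\em Proof.} Let $F$ be a component of $Q\setminus\Gamma$, that is, a face
together with its open edges on $L_1\cup L_3$. Its image lies in an open
hemisphere bounded by $C$. Central projection maps this hemisphere onto the
plane, geodesics to straight lines, and the halves of $C_1$ and $C_3$ to
lines through the origin. Let $g:F\to\R^2$ be the composition of $f$ with
this projection, and pull back the Euclidean metric by $g$.

Since $Q$ is compact, $g$ is proper, so any two points of $F$ are joined by a
shortest path. As $F$ contains no corners, it is locally a flat disk or
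half-disk, so $g$ maps such a path onto a straight segment of the same
length. Therefore $g$ is an isometry onto a closed convex set. Each boundary
edge contained in $F$ goes onto a whole line through the origin, and by
injectivity there is at most one such edge. Thus $g(F)$ is the plane or a
half-plane. Finally, the inverse of $f|_F$ does not increase spherical
distances, so it extends continuously to the closure of $f(F)$, and this
extension is inverse to $f|_{\overline F}$. \qed

In particular, no edge is a closed curve: it would be the whole boundary of
both adjacent faces, and these would form a sphere.

\section{Chains of hemispheres and lunes}\label{chains}

An edge with one end on $L_1$ and the other on $L_3$ is called a {\em rung}.
Any other edge is a geodesic whose ends are mapped into one antipodal pair,
$C\cap C_1$ or $C\cap C_3$. Hence
\begin{equation}\label{integer}
\mbox{\em every edge which is not a rung has positive integer length.}
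\end{equation}
The rungs do not cross, so they are linearly ordered, the first being $L_4$
and the last $L_2$. The part of $Q$ between two consecutive rungs is a
{\em block}; these rungs are its {\em entry} and {\em exit}.

A {\em lune} of angle $\beta>0$ is the digon swept out by a meridian which
turns about the poles through the angle $\beta$ (it is multi-sheeted if
$\beta>2$). Both its sides have length $1$. Consider the following blocks.
\begin{itemize}
\item[$H$:] a hemisphere whose boundary is divided into an entry of length
$s\in(0,2)$ and an exit of length $2-s$.
\item[$X_p$:] a lune of angle $p+1/2$, where $p\ge0$ is an integer. One side,
the {\em base}, is an edge on $L_1$. The other side is divided into an entry
of length $s\in(0,1)$ and an exit of length $1-s$.
\item[$Y_p$:] the same, with the base on $L_3$.
\end{itemize}
In each of them the angle at a common end of the entry and the exit is $1$.

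\begin{lemma}\label{block}
Every block is one of $H$, $X_p$, $Y_p$.
\end{lemma}

{\em Proof.} Let $F$ be the face of the block adjacent to its entry $e$.
The boundary of $F$ passes from $L_1$ to $L_3$ along $e$, so it returns along
another rung, which can only be the exit $e'$. The perimeter is $2$, so by
(\ref{integer}) there is at most one more edge $b$, and its length is $1$.
If there is no such edge, then $F$ is a hemisphere and the block is $H$.

Otherwise $F$ is a lune with the sides $e\cup e'$ and $b$. By Lemma
\ref{face}, its angle is $1/2$ if $b\subset\partial Q$, and $1$ if not. In the
latter case the face on the other side of $b$ has no rungs, so by
(\ref{integer}) it is a lune bounded by $b$ and one more edge, to which the
same alternative applies. Continuing, we pass through $p\ge0$ lunes of angle
$1$, and finish with a lune of angle $1/2$ having a side on $L_1\cup L_3$.
Together they fill the block, and form $X_p$ or $Y_p$. \qed

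Listing the blocks from $L_4$ to $L_2$ we obtain the {\em word} of $Q$; see
Fig.~\ref{fig}. Powers denote repetition of a letter.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(100,52)
\thicklines
\put(10,5){\line(1,0){80}}\put(10,45){\line(1,0){80}}
\thinlines
\put(10,5){\line(0,1){40}}\put(90,5){\line(0,1){40}}
\qbezier(10,45)(22,25)(10,5)
\qbezier(10,45)(26,25)(42,5)
\qbezier(10,45)(44,13)(90,5)
\qbezier(10,45)(50,25)(90,5)
\qbezier(10,45)(56,37)(90,5)
\put(42,5){\circle*{1.2}}
\put(13,25){\makebox(0,0){$H$}}
\put(24,13){\makebox(0,0){$X_0$}}
\put(48,11){\makebox(0,0){$X_0$}}
\put(48.5,22){\makebox(0,0){$H$}}
\put(51.5,28){\makebox(0,0){$H$}}
\put(76,33){\makebox(0,0){$Y_1$}}
\put(7,3){\makebox(0,0){$a_0$}}\put(93,3){\makebox(0,0){$a_1$}}
\put(93,47){\makebox(0,0){$a_2$}}\put(7,47){\makebox(0,0){$a_3$}}
\put(50,1.5){\makebox(0,0){$L_1$}}\put(94,25){\makebox(0,0){$L_2$}}
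\put(50,48.5){\makebox(0,0){$L_3$}}\put(6,25){\makebox(0,0){$L_4$}}
\end{picture}
\caption{The rungs of a rectangle with the word $HX_0^2H^2Y_1$.}\label{fig}
\end{figure}

\begin{thm}\label{classification}
The word of a rectangle of the first type is either
\begin{equation}\label{word}
H^m\,X_p^{\mu+1}\,H^{d-1}\,Y_q^{\nu+1}\,H^k,
\qquad d\ \mbox{odd},\quad p\mu=q\nu=0,
\end{equation}
with non-negative integers $m,p,\mu,d,q,\nu,k$, or a word obtained from
(\ref{word}) by interchanging the letters $X$ and $Y$. For each such word and
each $\theta\in(0,1)$ there is exactly one rectangle, up to congruence.
None of these rectangles is of the second type. For the word (\ref{word}),
\begin{equation}\label{angles}
A_0=p+m,\quad A_1=p+k+\nu+d,\quad A_2=q+k,\quad A_3=q+m+\mu+d.
\end{equation}
\end{thm}

{\em Proof.} Both $X$ and $Y$ occur, since their bases make up $L_1$ and
$L_3$. At the common end of two adjacent bases on $L_1$, the angle of $Q$ is
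$1$, and each of the two lunes contributes at least $1/2$. So both lunes are
$X_0$, and they share a rung. Thus the letters $X$ stand together, and have
index $0$ if there are several of them. The same holds for $Y$.

By symmetry, suppose that the $X$'s come first. Let $1-\theta\in(0,1)$ be
the length of the exit of the last $X$, and let $d-1$ hemispheres separate it
from the first $Y$. The $d$ rungs between these two lunes join $a_1$ with
$a_3$; we call them {\em diagonals}. Their lengths are alternately $1-\theta$
and $1+\theta$. The last diagonal is the entry of a lune, so it is shorter
than $1$, and $d$ is odd. This proves (\ref{word}). No other edge joins
opposite corners, so $\theta$ is the parameter defined in the Introduction.
The points $f(a_1)\in C\cap C_1$ and $f(a_3)\in C\cap C_3$ are neither equal
nor antipodal, so $C_1\ne C_3$. Adding the angles of the blocks at each corner
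gives (\ref{angles}).

The word and $\theta$ are invariants of congruence. They determine the lengths
of all rungs, by the rules $s\mapsto2-s$ and $s\mapsto1-s$, and therefore they
determine $Q$. Conversely, for any word (\ref{word}) and any $\theta\in(0,1)$
these rules give lengths in the permitted intervals, since $d$ is odd. Gluing
each exit to the next entry, we obtain a disk of curvature $1$. The bases join
into two geodesic sides because $p\mu=q\nu=0$, so this disk is a spherical
rectangle with the angles given by (\ref{angles}). The entry and the exit of
each block develop into one great circle, so the rectangle is of the first
type, and it has the prescribed word and parameter. \qed

\begin{rmk}{\rm
With $p=i$, $q=l$ and $d=2\kappa+1$, our integers are those of
\cite[Theorem 3.1]{EG}, and (\ref{angles}) is the formula of
\cite[Remark 3.2]{EG}. So the families labeled here by words are the ones
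labeled there by nets, with the same parameter $\theta$.}
\end{rmk}

\section{The modulus of rectangles with a given word}\label{limits}

We use the length--area method, and Gr\"otzsch's inequality: a
$D$-quasiconformal homeomorphism between marked quadrilaterals changes the
modulus by a factor of at most $D$ (see \cite{A} for both). Renormalization of
$f$ by a linear-fractional map as $\theta\to1$ is an idea of \cite{EG2,EG}.
Here we renormalize separately on the two sides of a diagonal. A change of
$\theta$ then becomes a shear, a deformation familiar from Teichm\"uller theory.

\begin{thm}\label{limit}
Fix a word (\ref{word}), and let $K(\theta)$ be the modulus of the rectangle
with parameter $\theta$. For $\theta,\theta'\in(0,1)$,
\begin{equation}\label{bounds}
K(\theta)\le\frac{\pi(p+q+d)}{\log(1/\theta)},\qquad
\left|\log\frac{K(\theta')}{K(\theta)}\right|\le
\frac4\pi\left|\log\frac{\sin(\pi\theta'/2)}{\sin(\pi\theta/2)}\right|.
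\end{equation}
Consequently $K$ is continuous, tends to $0$ as $\theta\to0$, and has a finite
positive limit as $\theta\to1$.
\end{thm}

{\em Proof.} The last assertion follows from (\ref{bounds}) and the Cauchy
criterion for $\log K$. Let $\gamma$ be the first diagonal, that is, the exit
of the last lune $X$. The tips of this lune are $a_1$ and a point $x\in L_1$,
and its entry, of length $\theta$, joins $x$ to $a_3$.

{\em First inequality.} For $0<r<1-\theta$ define a curve $\sigma_r$ from $L_1$
to $L_3$ as follows. It crosses the last $X$ along the circle of radius
$r+\theta$ about $x$, and meets $\gamma$ at distance $r$ from $a_3$. Then it
follows the circle of radius $r$ about $a_3$ through the $d-1$ hemispheres and
the first $Y$. The total angle of these arcs is $p+q+d$, so the length of
$\sigma_r$ is at most $c(r+\theta)$, where $c=\pi(p+q+d)$. Let $\rho\,ds$ be
the length element pulled back from the flat rectangle $(0,1,1+iK,iK)$. By the
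Cauchy--Schwarz inequality,
$$K^2\le\left(\int_{\sigma_r}\rho\,ds\right)^2
\le c(r+\theta)\int_{\sigma_r}\rho^2\,ds.$$
The curves $\sigma_r$ are disjoint, the area element on their union is
$ds\,dr$, and the flat rectangle has area $K$. Dividing by $r+\theta$ and
integrating in $r$, we obtain $K^2\log(1/\theta)\le cK$.

{\em Second inequality.} The diagonal $\gamma$ cuts $Q$ into triangles
$T_1\supset L_1$ and $T_3\supset L_3$, whose angles do not depend on $\theta$.
Let $C$ be the unit circle, $P=f(a_1)$ and $R=f(a_3)$. On $T_1$ and $T_3$,
respectively, define
$$g_1=-\frac{P+R}{2P}\cdot\frac{f-P}{f-R},\qquad
g_3=-\frac{2R}{P+R}\cdot\frac{f-P}{f-R}.$$
Then $g_j(a_1)=0$, $g_j(a_3)=\infty$, and the second intersection point of the
circles containing $g_j(\gamma)$ and $g_j(L_j)$ is $-1$. Both functions map
$\gamma$ bijectively onto $[0,+\infty]$, and on $\gamma$ we have
\begin{equation}\label{glue}
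g_1=t\,g_3,\qquad t=\frac{(P+R)^2}{4PR}=\sin^2\frac{\pi\theta}2.
\end{equation}

Identify $T_j$ conformally with the upper half-plane with corners at
$0,1,\infty$. By Schwarz's classical reflection argument (see \cite{Klein}),
the Schwarzian derivative of $g_j$ extends to a quadratic differential on the
sphere, regular except for at most double poles at $0,1,\infty$, with the
leading coefficient $(1-\beta^2)/2$ at a corner of angle $\beta$. These three
coefficients determine it. So the maps $g_j$ for two values of $\theta$ differ
by a linear-fractional transformation. This transformation fixes $0$, $\infty$
and $-1$, and is the identity. Thus, conformally, $Q$ consists of two
{\em fixed} triangles with fixed functions $g_1,g_3$, and only the factor $t$
in the gluing rule (\ref{glue}) varies.

The last lune $X$ contains a lune of angle $1/2$ adjacent to $\gamma$, which
$g_1$ maps onto the upper half-plane minus the half-disk with diameter $[-1,0]$.
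So $T_1$ contains the quadrant $0\le\eta\le\pi/2$, where
$\log g_1=\xi+i\eta$, and $\eta=0$ on $\gamma$. Let $t'$ correspond to
$\theta'$. Consider the map given in this quadrant by
$$(\xi,\eta)\mapsto\bigl(\xi+(1-2\eta/\pi)\log(t'/t),\;\eta\bigr),$$
and equal to the identity on the rest of $T_1$ and on $T_3$. It carries the
gluing with the factor $t$ to the gluing with the factor $t'$, so it is a
homeomorphism between our two rectangles preserving the corners. Its dilatation
$D$ is that of a linear shear: $D^{1/2}-D^{-1/2}=(2/\pi)|\log(t'/t)|$.
Since $\log D\le D^{1/2}-D^{-1/2}$, Gr\"otzsch's inequality completes the
proof. \qed

\section{Counting words with given angles}\label{counting}

\begin{prop}\label{count}
Words (\ref{word}) with given $A_0,\dots,A_3$ exist if and only if
$\min\{A_1,A_3,\delta\}\ge1$. In this case their number is $N$ for a special
quadruple, and $M_1$ otherwise.
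\end{prop}

{\em Proof.} Equations (\ref{angles}) give $\mu+\nu=2(\delta-d)$, and imply
\begin{equation}\label{range}
1\le d\le\min\{A_1,A_3,\delta\}.
\end{equation}
This proves necessity. Fix one of the $M_1$ odd integers $d$ in this range, and
put $u=A_1-A_2-d$, $v=A_3-A_0-d$. Then $u+v=2(\delta-d)$, and (\ref{angles})
is equivalent to
$$m=A_0-p,\qquad k=A_2-q,\qquad \mu=v+p-q,\qquad \nu=u+q-p.$$
We have to count the pairs $p,q\ge0$ for which these four numbers are
non-negative and $p\mu=q\nu=0$.

Let $d<\delta$. Then $\mu+\nu>0$, so $pq=0$. If $p>0$ then $q=\mu=0$ and
$p=-v$, while if $p=0$ then $v=\mu+q\ge0$. Together with the symmetric argument
for $q$, this gives
$$p=\max\{0,-v\},\qquad q=\max\{0,-u\}.$$
This pair is indeed a solution. We have $p\le A_0$ and $q\le A_2$ by
(\ref{range}), and $(\mu,\nu)$ equals $(0,u+v)$ if $v<0$, $(u+v,0)$ if $u<0$,
and $(v,u)$ otherwise. So each $d<\delta$ gives exactly one word.

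The value $d=\delta$ occurs exactly when the quadruple is special. Then
$\mu=\nu=0$ and $q=p-u$, and the remaining conditions are
$\max\{0,u\}\le p\le\min\{A_0,A_2+u\}$. As $A_2+u=A_1-\delta$ and
$A_0-u=A_3-\delta$, the number of solutions is
$$1+\min\{A_0,\;A_1-\delta,\;A_2,\;A_3-\delta\}.$$
Adding the $(\delta-1)/2$ words with $d<\delta$, we obtain $N$. \qed

{\em Proof of Theorems \ref{theorem1} and \ref{theorem2}.}
By Theorem \ref{classification}, the rectangles of the first type form disjoint
families parameterized by $\theta$, one for each word. The words (\ref{word})
have $\delta\ge1$, and are counted in Proposition \ref{count}. Interchanging
$X$ and $Y$ amounts to the reflection which exchanges $a_0$ with $a_3$ and
$a_1$ with $a_2$. It preserves $\theta$, $K$, $N$ and the property of being
special, changes the sign of $\delta$, and exchanges $M_1$ with $M_2$, as well
as the two conditions (\ref{exist}). So rectangles of the first type exist
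exactly when (\ref{exist}) holds, and then they form $n$ families, in each of
which $K$ behaves as in Theorem \ref{limit}.

By Lemma \ref{onecircle} and Theorem \ref{classification}, every rectangle is
of exactly one type. The reflection which exchanges $a_1$ with $a_3$
interchanges the types, preserves $\theta$ and replaces $K$ by $1/K$. Since
(\ref{exist}) and $n$ are symmetric in $A_1$ and $A_3$, rectangles of the second
type exist under the same condition, and form $n$ more families. In these, $K$
is continuous, tends to $\infty$ as $\theta\to0$, and has a finite positive
limit as $\theta\to1$. \qed

\begin{example}{\rm
The quadruple $(A,A+1,A,A+1)$ is special, with $d=\delta=1$. Its words are
$H^{A-p}X_pY_pH^{A-p}$, $0\le p\le A$. For $A=0,1,2$ they give the one, two and
three nets drawn in \cite{EG}. The quadruple $(1,3,1,3)$ has $\delta=2$ and is
not special; its only word is $HX_0^2Y_0^2H$.}
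\end{example}

\end{document}
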